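\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cee}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Minuscule Representations and Divided Differences]{Minuscule
Representations, the Kostant Section, and Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $\fg$ be a complex simple Lie algebra, $G$ the corresponding simply
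connected group, and $V$ an irreducible $\fg$-module of finite dimension.
Friedman and Morgan \cite{FM} found a model for the action of the regular
elements of $\fg$ on $V$ in which all of them become multiplication by a single
linear function on a ring of invariant polynomials. Their proof goes through
vector bundles on a cuspidal cubic curve. The purpose of this paper is to give a
short proof of their main theorem by linear algebra.

To state the theorem, fix a Cartan subalgebra $\fh$, with Weyl group $W$, and a
set of simple roots. For each simple root $\alpha$ choose an $\sltwo$-triple
$(X_\alpha,\alpha^\vee,Y_\alpha)$, where $X_\alpha$ and $Y_\alpha$ are root
vectors for $\alpha$ and $-\alpha$. The element $X=\sum_\alpha X_\alpha$ belongs
to a principal $\sltwo$-triple $(X,h_0,Y)$, where $h_0\in\fh$ and $\alpha(h_0)=2$
for all simple $\alpha$. Let $Z$ be any $\ad h_0$-stable complement to $[X,\fg]$
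in $\fg$. By a theorem of Kostant \cite[Theorem 0.10]{Ko1}, the adjoint quotient
map $\fg\to\fh/W$ restricts to an isomorphism $X+Z\to\fh/W$. Its inverse $\Sigma$
is the \textsl{Kostant section}. If $S$ is the ring of polynomial functions on
$\fh$, then $\Sigma$ is an element of $\fg\otimes S^W$, and so it acts on
$V\otimes S^W$. All tensor products are over $\Cee$.

Write $\mu$ for the lowest weight of $V$ and $W_0\subseteq W$ for its stabilizer.
One calls $V$ \textsl{minuscule} if every weight lies in $W\mu$, and
\textsl{quasiminuscule} if every weight lies in $W\mu\cup\{0\}$. Given a linear
map $g\colon V\to S$, let $\hat g$ denote its extension of scalars. We say that
$g$ is \textsl{intertwining} if
$$\hat g(\Sigma v)=\mu\cdot\hat g(v)\qquad\text{for all }v\in V\otimes S^W.$$
The result to be proved is the following \cite[Theorem 1]{FM}:

\begin{main}[Friedman--Morgan]\label{main1}
Let $V$ be an irreducible $\fg$-module of finite dimension.
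\begin{enumerate}
\item[\rm (i)] There is a nonzero intertwining map $f\colon V\to S^{W_0}$ such
that every intertwining map $V\to S^{W_0}$ has the form $sf$ with
$s\in S^{W_0}$. These properties determine $f$ up to a nonzero constant.
\item[\rm (ii)] For $V$ minuscule, $\hat f\colon V\otimes S^W\to S^{W_0}$ is
bijective.
\item[\rm (iii)] For $V$ quasiminuscule and nontrivial,
$\hat f\colon V\otimes S^W\to S^{W_0}$ is onto, and its kernel is the kernel of
$\Sigma$ on $V\otimes S^W$.
\end{enumerate}
\end{main}

The trivial module is covered by (ii). It has to be left out of the statement
about kernels, as it tacitly is in \cite{FM}, because $\Sigma$ acts on it by
zero. Our argument gives a little more than (iii), in that it picks out a basis
of $S^{W_0}$:

\begin{main}\label{main2}
Suppose that $V$ is quasiminuscule and not minuscule, and let $V'$ be any
$h_0$-stable complement in $V$ to the kernel of $X$. Then $\hat f$ maps
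$V'\otimes S^W$ isomorphically onto $S^{W_0}$.
\end{main}

The difficulty in Theorem~\ref{main1} lies in (ii) and (iii). In \cite{FM} these
are deduced from the Fourier--Mukai correspondence, together with an analysis of
the singularities of a spectral cover in codimension one. Ginzburg \cite{Gi}
approaches them through the geometric Satake equivalence and the intersection
cohomology of Schubert varieties in the loop Grassmannian. His work concerns the
surjectivity of $\hat f$ for an arbitrary irreducible $V$, which we do not
address; nor do we treat the variant in \cite{FM} for the Steinberg section.
Several neighboring results are known for minuscule $V$. Gross \cite{Gr} compares
$V$, graded by $h_0$, with the cohomology of a flag variety. Panyushev \cite{Pa}
identifies the algebra $(\End V\otimes\Cee[\fg])^G$ with $S^{W_0}$, using either
Broer's restriction theorem or a formula for its Poincar\'e series in terms of
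$q$-analogues of weight multiplicities. Hausel \cite[\S4.1]{Ha} recovers this
from a ring-theoretic counterpart of $\hat f$, defined by means of equivariant
cohomology. For the standard representations of the classical groups and of
$G_2$, Hameister and Ng\^o \cite{HN} build related models one type at a time.

Our strategy is to solve the equation $\hat f(v)=s$ in rational functions and
then to see that the solution has no poles. As in \cite{FM}, there is a
polynomial family $\lambda(h)$ of unipotent elements of $G$ which conjugates
$\Sigma(h)$ to $h+X$, and $\hat f(v)$ is the lowest weight coordinate of
$y=\lambda v$. The additional ingredient is the behavior of $\lambda$ under a
simple reflection $r_\alpha$:
$$\lambda(r_\alpha h)=\exp(\alpha(h)Y_\alpha)\,\lambda(h).$$
On a minuscule module $Y_\alpha^2=0$, so that for $W$-invariant $v$ this formula
says that $Y_\alpha y=(r_\alpha y-y)/\alpha$. Every coordinate of $y$ is
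therefore obtained from the lowest one by divided differences. Hence $v$ is zero
if $\hat f(v)$ is zero, and $v$ is a polynomial if $\hat f(v)$ is a polynomial.
The first statement shows, by counting dimensions, that rational solutions exist,
and the second then gives (ii). For (iii), one more identity is needed in order
to pass through the weight zero. The argument is the same in all types. Beyond
the definition of $\Sigma$, it uses only standard facts about weights, the
representations of $\sltwo$, and the formula for the degree of a fixed field.

The conjugation behind the displayed formula is well known: it is the constant
coefficient case of the Riccati transformation of Miura opers, for which see
\cite{MV}. Divided differences for Weyl groups are due to Bernstein, Gelfand and
Gelfand \cite{BGG} and to Demazure \cite{De}. The device of turning them into
operators of square zero acting on a generating function appears in the work of
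Fomin and Stanley on Schubert polynomials \cite{FS}. For divided differences on
the coordinate ring of the unipotent group in type $A$, see also \cite{Ho}.

The paper has three sections. Section 1 constructs $\lambda$ and $f$ and proves
Theorem~\ref{main1}(i). Apart from \S1.2, this material is due to Kostant and to
Friedman and Morgan, and we include proofs so that nothing need be quoted from
\cite{FM}. Section 2 contains the proof of the remaining statements, and
Section 3 gives two examples.

\section{The Kostant section and the map $f$}

In what follows, $K$ is the field of fractions of $S$. For a finite-dimensional
$\fg$-module $M$, we regard the elements of $M\otimes S$ and $M\otimes K$ as
polynomial and rational maps from $\fh$ to $M$, and $W$ acts on them through the
second factor only. In particular, $h+X$ stands for the element $h\mapsto h+X$ of
$\fg\otimes S$. The component of weight $\nu$ of an element $y$ is written
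$y_\nu$.

We grade $M$ by letting $M^{(k)}$ be the eigenspace of $\frac12h_0$ with
eigenvalue $k$, and write $y^{(k)}$ for the component of $y$ of degree $k$. Thus
the degree of a root is its height. The representation theory of $\sltwo$ shows
that $X\colon M^{(k)}\to M^{(k+1)}$ is injective for $k<0$ and surjective for
$k\geq0$. Taking $M=\fg$, we see that $Z$ lies in degrees $\leq0$ and that
\begin{equation}\label{split}
\fg^{(-k-1)}\oplus Z^{(-k)}\to\fg^{(-k)},\qquad(\psi,z)\mapsto[\psi,X]+z,
\end{equation}
is bijective for every $k\geq0$. Let $\fu_-=\bigoplus_{k<0}\fg^{(k)}$ and let
$U_-=\exp\fu_-\subseteq G$.

\subsection{Conjugating the section}

We start with a special case of \cite[Theorem 1.2]{Ko2}; it is also
\cite[Theorem 3]{FM}.

\begin{lemma}\label{conj}
There is exactly one morphism $\lambda\colon\fh\to U_-$ such that
$$\Ad(\lambda(h))\,\Sigma(h)=h+X\qquad\text{for all }h\in\fh.$$
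\end{lemma}

\begin{proof}
Since $\exp\colon\fu_-\to U_-$ is an isomorphism of varieties, a morphism
$\fh\to U_-$ can be written uniquely as $\exp\psi$, where
$\psi=\sum_{k\geq1}\psi_k$ and $\psi_k\in\fg^{(-k)}\otimes S$. Consider the
equation
$$e^{\ad\psi}(X+z)=h+X$$
in the unknowns $\psi$ and $z=\sum_{k\geq0}z_k$, $z_k\in Z^{(-k)}\otimes S$. It
holds automatically in positive degrees. In degree $-k\leq0$ it takes the form
$[\psi_{k+1},X]+z_k=P_k$, where $P_0=h$ and, for $k>0$, $P_k$ is a sum of
multiples of iterated brackets of $X,\psi_1,\dots,\psi_k,z_0,\dots,z_{k-1}$. By
\eqref{split} and induction on $k$, there is exactly one solution $(\psi,z)$.

It remains to check that $X+z=\Sigma$. The group $\exp(\Cee h_0)$ fixes $h$ and
rescales $X$, so that $X+z(h)$ is conjugate to $h+tX$ for every $t\neq0$. Letting
$t\to0$, we find that each invariant polynomial on $\fg$ has the same value at
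$X+z(h)$ as at $h$. By the definition of $\Sigma$, this means that
$X+z(h)=\Sigma(h)$.
\end{proof}

Both $\lambda$ and $\lambda^{-1}$ act on $V$ by matrices with entries in $S$, and
\begin{equation}\label{inter}
\lambda\,\Sigma=(h+X)\,\lambda\qquad\text{on }V\otimes K.
\end{equation}

\subsection{The effect of a simple reflection}

\begin{lemma}\label{reflect}
For every simple root $\alpha$ and all $h\in\fh$,
$$\lambda(r_\alpha h)=\exp(\alpha(h)Y_\alpha)\,\lambda(h).$$
\end{lemma}

\begin{proof}
From $[Y_\alpha,h]=\alpha(h)Y_\alpha$, $[Y_\alpha,X]=-\alpha^\vee$ and
$[Y_\alpha,\alpha^\vee]=2Y_\alpha$ we get
$$\Ad(\exp tY_\alpha)(h+X)=h-t\alpha^\vee+X+t(\alpha(h)-t)Y_\alpha.$$
For $t=\alpha(h)$ the right side is $r_\alpha h+X$. Hence
$\exp(-\alpha(h)Y_\alpha)\lambda(r_\alpha h)$ conjugates
$\Sigma(r_\alpha h)=\Sigma(h)$ to $h+X$. By the uniqueness in Lemma~\ref{conj},
it is equal to $\lambda(h)$.
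\end{proof}

Define the divided difference operator on $V\otimes K$ by
$\partial_\alpha y=(r_\alpha y-y)/\alpha$. It commutes with taking weight
components. It also preserves $V\otimes S$, because for polynomial $y$ the
numerator vanishes on the hyperplane $\alpha=0$.

\begin{corollary}\label{dd}
If $v\in V\otimes K^W$ and $y=\lambda v$, then
$$\partial_\alpha y=Y_\alpha y+\frac{\alpha}{2!}\,Y_\alpha^2y
+\frac{\alpha^2}{3!}\,Y_\alpha^3y+\cdots.$$
\end{corollary}

\begin{proof}
As $r_\alpha v=v$, Lemma~\ref{reflect} gives
$r_\alpha y=\exp(\alpha Y_\alpha)y$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}(i)}

Here we follow \cite[\S3.5]{FM}. Fix a lowest weight vector $e\in V_\mu$, and let
$\pi$ be the linear form on $V$ which is $1$ on $e$ and vanishes on the other
weight spaces. Define $f\colon V\to S$ by
$$f(v)=\pi(\lambda v).$$
Since $U_-$ fixes $e$, we have $f(e)=1$. Since $X$ raises weights,
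$\pi\circ(h+X)=\mu\pi$, and so $f$ is intertwining by \eqref{inter}.

\begin{lemma}\label{unique}
Every intertwining map $g\colon V\to S$ is equal to $g(e)f$.
\end{lemma}

\begin{proof}
Extend $g$ to $V\otimes S$ and set $g'=\hat g\circ\lambda^{-1}$. By
\eqref{inter}, $g'\circ(h+X)=\mu g'$. For $u\in V_\nu$ this reads
$$(\mu-\nu)\,g'(u)=g'(Xu).$$
Now $Xu$ is a sum of weight vectors of higher degree than $u$, none of them of
weight $\mu$. By descending induction on the degree, $g'$ vanishes on $V_\nu$ for
all $\nu\neq\mu$. Thus $g'=g'(e)\pi=g(e)\pi$, which is the assertion.
\end{proof}

An element $w\in W_0$ fixes both $\Sigma$ and $\mu$, so that $w\circ f$ is again
intertwining. It takes the value $1$ at $e$, and hence $w\circ f=f$. In other
words, $f$ has values in $S^{W_0}$. If $g\colon V\to S^{W_0}$ is intertwining,
then $g=sf$ with $s=g(e)\in S^{W_0}$. If $f$ is in turn a multiple of $g$, then
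$s$ is a unit of $S$, that is, a nonzero constant. This proves (i).\qed

\section{Divided differences and the proof of the main theorem}

For the trivial module, $W_0=W$ and $\hat f$ is the identity of $S^W$. Throughout
this section, then, $V$ is nontrivial and quasiminuscule (possibly minuscule).
Its nonzero weights are the elements of $W\mu$. There are $n=\#(W/W_0)$ of them,
and each has multiplicity one. We also write $\hat f$ for the $K^W$-linear
extension $V\otimes K^W\to K^{W_0}$ of $f$.

\subsection{Strings of weights}

The remark about lines and spheres in the next proof is borrowed from
\cite[\S2.3]{FM}.

\begin{lemma}\label{strings}
For every nonzero weight $\nu\neq\mu$ of $V$, there is a simple root $\alpha$ for
which one of the following holds:
\begin{enumerate}
\item[\rm (a)] the $\alpha$-string of weights through $\nu$ is
$\{\nu-\alpha,\nu\}$, and $\nu-\alpha=r_\alpha\nu$;
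\item[\rm (b)] $\nu=\alpha$, and this string is $\{-\alpha,0,\alpha\}$.
\end{enumerate}
In Case {\rm (a)} $Y_\alpha$ is injective on $V_\nu$, and in Case {\rm (b)}
$Y_\alpha^2$ is injective on $V_\nu$.
\end{lemma}

\begin{proof}
The only antidominant element of $W\mu$ is $\mu$, so that
$m=\nu(\alpha^\vee)>0$ for some simple $\alpha$. The $\alpha$-string through
$\nu$ is unbroken and stable under $r_\alpha$, and it contains the two distinct
nonzero weights $\nu$ and $r_\alpha\nu$. It contains no other nonzero weight,
because $W\mu$ lies on a sphere and so has no three points on a line. If the
string does not contain $0$, we are in Case (a). If it does, then $0$ is its
midpoint and we are in Case (b). Finally, $Y_\alpha^m$ is injective on $V_\nu$ by
the representation theory of $\sltwo$.
\end{proof}

Suppose that $V$ is not minuscule, so that $V_0\neq0$. Since $0$ is not the
highest weight, $X_\alpha V_0\neq0$ for some simple $\alpha$, and therefore
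$W\mu$ consists of roots. It follows that all degrees in $V$ are integers, that
$V^{(0)}=V_0$, and that $\mu$ is a negative root. Each irreducible summand of $V$
under $(X,h_0,Y)$ then contributes one dimension to $\Ker X$ and one dimension to
$V^{(0)}$. Thus a subspace $V'$ as in Theorem~\ref{main2} has dimension
$\dim V-\dim V_0=n$. We fix such a subspace. If $V$ is minuscule, we set $V'=V$
instead. In both cases,
\begin{equation}\label{dim}
\dim V'=n.
\end{equation}

Along the strings of Lemma~\ref{strings}, Corollary~\ref{dd} takes the following
form:

\begin{lemma}\label{step}
Let $v\in V\otimes K^W$, and put $y=\lambda v$ and
$\tilde y=\lambda\Sigma v=(h+X)y$. Let $\nu$ and $\alpha$ be as in
Lemma~\ref{strings}. In Case {\rm (a)},
$$Y_\alpha y_\nu=\partial_\alpha y_{\nu-\alpha}\qquad\text{and}\qquad
Y_\alpha\tilde y_\nu=\partial_\alpha\tilde y_{\nu-\alpha}.$$
In Case {\rm (b)},
$$Y_\alpha^2\tilde y_\alpha=2\,\partial_\alpha y_{-\alpha}.$$
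\end{lemma}

\begin{proof}
In Case (a), apply Corollary~\ref{dd} to $v$ and to $\Sigma v$, both of which lie
in $V\otimes K^W$, and take components of weight $\nu-\alpha$.

In Case (b), the component of weight $-\alpha$ in Corollary~\ref{dd} gives
$$2\,\partial_\alpha y_{-\alpha}=2Y_\alpha y_0+\alpha\,Y_\alpha^2y_\alpha.$$
The difference of two distinct simple roots is not a root, and so is not a weight
of $V$. Therefore $\tilde y_\alpha=X_\alpha y_0+\alpha\,y_\alpha$, and we need
only check that $Y_\alpha^2X_\alpha u=2Y_\alpha u$ for $u\in V_0$. As
$\alpha^\vee u=0$ and $Y_\alpha^2u=0$, we have
\[
Y_\alpha^2X_\alpha u=Y_\alpha X_\alpha Y_\alpha u
=X_\alpha Y_\alpha^2u-\alpha^\vee Y_\alpha u=2Y_\alpha u.\qedhere
\]
\end{proof}

\subsection{Recovering $v$ from $\hat f(v)$}

We treat vanishing and the absence of poles at the same time. Let $A$ be either
$0$ or $S$, and write $\equiv$ for congruence modulo $V\otimes A$ in
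$V\otimes K$. Congruences are preserved by the operators $\partial_\alpha$ and by
all elements of $\End V\otimes S$. Moreover, if $T\in\End V$ is injective on a
subspace $M\subseteq V$ and $u\in M\otimes K$, then $Tu\equiv0$ implies
$u\equiv0$, as one sees by applying a left inverse of $T|_M$.

\begin{proposition}\label{key}
Let $v\in V\otimes K^W$, and suppose that $\hat f(v)\in A$. Then:
\begin{enumerate}
\item[\rm (i)] $\Sigma v\equiv0$;
\item[\rm (ii)] if $v\in V'\otimes K^W$, then $v\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $y$ and $\tilde y$ as in Lemma~\ref{step}. The hypothesis says that
$y_\mu=\hat f(v)e\equiv0$.

First let $V$ be minuscule, so that only Case (a) occurs. By Lemmas~\ref{strings}
and~\ref{step}, and induction on the degree of $\nu$, we have $y_\nu\equiv0$ for
every weight $\nu$. Hence $v=\lambda^{-1}y\equiv0$, which proves both (i) and
(ii).

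Now suppose that $V$ is not minuscule. The same induction over $\nu\in W\mu$,
starting from the negative root $\mu$, shows that $y_\nu\equiv0$ when $\nu$ is
negative and $\tilde y_\nu\equiv0$ when $\nu$ is positive. Indeed, in Case (a)
the roots $\nu-\alpha$ and $\nu$ have consecutive heights and hence the same
sign, while Case (b) leads from $y_{-\alpha}\equiv0$ to $\tilde y_\alpha\equiv0$.
Thus
\begin{equation}\label{halves}
y^{(k)}\equiv0\quad\text{for }k<0,\qquad\qquad
\tilde y^{(k)}\equiv0\quad\text{for }k>0.
\end{equation}
For $k\leq0$ we also have $\tilde y^{(k)}=hy^{(k)}+Xy^{(k-1)}\equiv0$, by
\eqref{halves} and the fact that $\fh$ acts by zero on $V^{(0)}$. So
$\tilde y\equiv0$ and $\Sigma v=\lambda^{-1}\tilde y\equiv0$. This is (i).

To prove (ii), suppose that $v\not\equiv0$, and let $k$ be the largest degree for
which $v^{(k)}\not\equiv0$. Since $\lambda-1$ lowers degrees,
$y^{(k)}\equiv v^{(k)}$, and so $k\geq0$ by \eqref{halves}. Since $\Sigma-X$ does
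not raise degrees, (i) gives
$$Xv^{(k)}\equiv(\Sigma v)^{(k+1)}\equiv0.$$
But $v^{(k)}\in V'\otimes K$, as $V'$ is $h_0$-stable, and $X$ is injective on
$V'$. Hence $v^{(k)}\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{main1} and~\ref{main2}}

By Proposition~\ref{key}(ii) with $A=0$, the $K^W$-linear map
$$\hat f\colon V'\otimes K^W\to K^{W_0}$$
is injective. The source has dimension $n$ by \eqref{dim}, and the target has
dimension $[K^{W_0}:K^W]=\#(W/W_0)=n$ by Galois theory. The map is therefore
bijective. By Proposition~\ref{key}(ii) with $A=S$, the preimage of an element of
$S^{W_0}$ has its coordinates in $S\cap K^W=S^W$. Consequently
$$\hat f\colon V'\otimes S^W\to S^{W_0}$$
is an isomorphism. This gives Theorem~\ref{main1}(ii), Theorem~\ref{main2}, and
the surjectivity in Theorem~\ref{main1}(iii).

Finally, let $v\in V\otimes S^W$. If $\hat f(v)=0$, then $\Sigma v=0$ by
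Proposition~\ref{key}(i) with $A=0$. Conversely, if $\Sigma v=0$, then
$\mu\hat f(v)=\hat f(\Sigma v)=0$, and $\hat f(v)=0$ because $\mu\neq0$. The two
kernels thus agree, and the proof is complete.\qed

\begin{remark}
Let $V$ be minuscule, and let $\mathfrak m_x\subseteq S^W$ be the ideal of a
point $x\in\fh/W$. Reducing Theorem~\ref{main1}(ii) modulo $\mathfrak m_x$
identifies the operator $\Sigma(x)$ on $V$ with multiplication by $\mu$ on
$S^{W_0}/\mathfrak m_xS^{W_0}$. This is \cite[Theorem 2]{FM}.
\end{remark}

\section{Examples}

\subsection*{The standard representation of $SL_n$}

Let $e_1,\dots,e_n$ be the usual basis of $V=\Cee^n$, with weights
$x_1,\dots,x_n$, so that $\mu=x_n$. For $\alpha=x_i-x_{i+1}$, take $Y_\alpha$ to
be the matrix unit sending $e_i$ to $e_{i+1}$, and take $e=e_n$. If
$\hat f(v)=s$ and $\lambda v=\sum_iy_ie_i$, then Lemma~\ref{step} says that
$$y_n=s,\qquad y_i=\partial_{x_i-x_{i+1}}\,y_{i+1}.$$
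For $s=p(x_n)$ with $p\in S^W[t]$, the coordinate $y_i$ is thus the classical
divided difference $p[x_i,\dots,x_n]$. In this case, inverting $\hat f$ amounts
to Newton interpolation at the nodes $x_n,\dots,x_1$.

\subsection*{The adjoint representation of $SL_2$}

Write $h=xh_0$, so that $S^{W_0}=\Cee[x]$, $S^W=\Cee[x^2]$ and $\mu=-2x$. Here
$\Sigma=X+x^2Y$ and $\lambda=\exp(-xY)$. With $e=Y$ we find
$$f(Y)=1,\qquad f(h_0)=-2x,\qquad f(X)=-x^2.$$
The subspace $V'$ is spanned by $Y$ and $h_0$, and their images form a basis of
$\Cee[x]$ over $\Cee[x^2]$. The kernel of $\hat f$ is generated by $X+x^2Y$. The
rational element $x^{-2}X+Y$ is also sent to zero, although it has a pole, which
shows why $V'$ is needed in Proposition~\ref{key}(ii).

\end{document}
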